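\documentclass[11pt]{amsart}

\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{klemma}{Key Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{fprobl}{First Problem}
\newtheorem*{sprobl}{Second Problem}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\title{Traces and derivations of the Weyl skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}

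\begin{document}
\maketitle

\section*{Introduction}

Let $A$ be a left and right noetherian domain over $\C$ which is not a skew
field, and let $D$ be its skew field of fractions. We impose two conditions:

1) the module $A/I$ has finite length for every nonzero right ideal $I$;

2) every simple right $A$-module $S$ has $\End S=\C$ and is the cokernel of
an injective map $A^{n_S}\to A^{n_S}$, given by a square matrix $a_S$.

The main example is the Weyl algebra
$A_1=\C\langle x,p\rangle/(px-xp-1)$. It has Krull dimension~$1$ and global
dimension~$1$, its finitely generated projective modules are stably free,
and its simple modules have only scalar endomorphisms \cite{MR}. These facts
give 1) and~2). Its skew field of fractions $D_1$ is the \emph{Weyl skew
field}.

The field $D_1$ lies between two algebras whose homology is well understood.
The smaller one is $A_1$, for which
\begin{equation}\label{hhA}
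HH_2(A_1)=\C,\qquad HH_i(A_1)=0\quad\text{for $i\ne2$};
\end{equation}
it has no nonzero traces and no outer derivations \cite{Sr}. The larger one
is the algebra of formal pseudodifferential symbols. It carries Adler's
residue trace \cite{Ad}, and two outer derivations, the commutators with
$\log x$ and $\log p$, which Kravchenko and Khesin used to construct central
extensions \cite{KK}. The homology and the derivations of algebras of
symbols were determined by Wodzicki \cite{W} and Dzhumadil'daev \cite{Dz}.
For both algebras the answer can be read off from the commutative limit.
This method does not apply to $D_1$, because its order filtration is neither
bounded below nor complete.

This paper settles the following two problems. I know of no earlier solution
of either.

\begin{fprobl}
Find all traces on $D_1$; more generally, compute the Hochschild and cyclic
homology of $D_1$.
\end{fprobl}

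\begin{sprobl}
Find all derivations of $D_1$, and describe the Lie algebra $\Out(D_1)$ of
derivations modulo inner ones.
\end{sprobl}

The answers are given in terms of simple modules, that is, of irreducible
linear differential equations. Consider the quiver whose vertices are the
simple $A_1$-modules and whose arrows are bases of the spaces $\Ext^1$
between them. We show that $D_1/[D_1,D_1]$ has an explicit basis indexed by
the oriented closed paths of positive length in this quiver, taken up to
rotation. The Lie algebra $\Out(D_1)$ has a basis made of one Hamiltonian
derivation for each such path and one logarithm for each vertex. The
logarithms also form a basis of $HC_1(D_1)$.

Section~1 computes Hochschild homology for every algebra satisfying 1)
and~2). Besides $A_1$, this covers the quantum torus at a parameter which is
not a root of unity (see \cite{MP}), and the principal ideal domain
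$K[\partial]$, where $K$ is the function field of a complex curve. The cyclic
homology of $D_1$ is given in Theorem~2.1. Theorems~2.2 and~2.3 answer the
Second Problem. The results of Section~2 are proved in Section~3.

The outcome differs sharply from the commutative limit. The outer
derivations of the Poisson field $\C(x,p)$ are the closed rational $1$-forms
modulo exact ones, and they form an \emph{abelian} Lie algebra. We prove
that $\Out(D_1)$ has \emph{zero centre}. So the comparison of quantum and
Poisson automorphisms proposed by Belov-Kanel and Kontsevich \cite{BK} has
no counterpart for the outer derivations of the two fields. For the higher
Weyl skew fields $D_n$, $n\ge2$, we do not solve either problem. We prove
only that the traces and outer derivations of $D_1$ survive there
(Corollary~2.4).

Several ideas used below are borrowed. The comparison of $A$ with $D$
through the torsion modules is the content of Keller's localization theorem
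for cyclic homology \cite{Ke}; in $K$-theory it was developed for hereditary
rings by Schofield \cite{Sc}. Keller's theorem offers another route to the
abstract form of Theorem~1.4. We argue directly, since Section~3 needs
explicit cycles. The filtration in the Key Lemma has the shape of the
coradical filtration of a path coalgebra, and the operator $1-\tau$ on closed
paths is familiar from the homology of tensor algebras \cite[\S3.1]{L}. The
passage from $1$-cycles to derivations is a case of Van den Bergh's duality
\cite{VdB}.

Algebras, derivations, traces and unadorned tensor products are over $\C$.
No continuity is assumed anywhere.

\section{Partial fractions}

\subsection{}
In this section $A$ is any algebra satisfying 1) and 2). Let $\cS$ be the set
of isomorphism classes of simple right modules. For each $S\in\cS$ fix a
matrix $a_S$ as in~2); it is invertible over $D$. Thus $S$ is the module of
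columns modulo $a_S\cdot(\text{columns})$. Denote by $S'$ the left module of
rows modulo $(\text{rows})\cdot a_S$.

For a right module $M$ and $T\in\cS$, consider right multiplication by $a_T$
on the rows of length $n_T$ with entries in $M$. It gives an exact sequence
\begin{equation}\label{homext}
0\to\Hom(T,M)\to M^{1\times n_T}\xrightarrow{\ \cdot a_T\ }M^{1\times n_T}
\to\Ext^1(T,M)\to0 .
\end{equation}
Here a row $\rho$ with $\rho a_T=0$ is the homomorphism $c\mapsto\rho c$. In
particular, $\Ext^1(T,S)$ is the space
$$
V_{S,T}=\Mat_{n_S\times n_T}(A)\big/
\bigl(a_S\Mat_{n_S\times n_T}(A)+\Mat_{n_S\times n_T}(A)\,a_T\bigr).
$$

\begin{defin}
Let $W_0$ be the vector space with basis $[S]$, $S\in\cS$. For $m\ge1$ put
$$
W_m=\bigoplus_{S_1,\dots,S_m\in\cS}
V_{S_1,S_2}\otimes V_{S_2,S_3}\otimes\dots\otimes V_{S_m,S_1},
$$
and let $\tau(u_1\otimes\dots\otimes u_m)=u_2\otimes\dots\otimes u_m\otimes
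u_1$. The space of \emph{necklaces} is
$$
\cN=\bigoplus_{m\ge1}\cN_m,\qquad \cN_m=W_m/(1-\tau)W_m .
$$
\end{defin}

When $S_1,S_2,\dots$ are given, we write $a_i$ for $a_{S_i}$.

\subsection{}
We filter $D$ by the number of denominators. Put $F_0=A$. For $m\ge1$ let
$F_m$ be spanned by $F_{m-1}$ and all products
\begin{equation}\label{prod}
r\,a_1^{-1}u_1\,a_2^{-1}u_2\cdots u_{m-1}\,a_m^{-1}c ,
\end{equation}
where $r$ is a row, $c$ is a column and the $u_i$ are matrices, all with
entries in $A$. Each $F_m$ is an $A$-bimodule, and $F_iF_j\subset F_{i+j}$.

If $r$, $c$ or one of the $u_i$ is divisible by a neighbouring $a_j$ on the
appropriate side, then a denominator in \eqref{prod} cancels. Therefore
\eqref{prod} defines a surjection of bimodules
$$
\mu_m\colon\bigoplus_{S_1,\dots,S_m}S_1'\otimes V_{S_1,S_2}\otimes\dots
\otimes V_{S_{m-1},S_m}\otimes S_m\longrightarrow F_m/F_{m-1}.
$$

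\begin{klemma}
Every $\mu_m$ is an isomorphism, and $D=\bigcup_m F_m$.
\end{klemma}

\begin{proof}
We show by induction on $m$ that $\mu_m$ is injective and that its image is
the socle of the right module $D/F_{m-1}$. Since simple modules have scalar
endomorphisms, for every right module $M$ evaluation is an isomorphism
\begin{equation}\label{soc}
\bigoplus_{T\in\cS}\Hom(T,M)\otimes T\xrightarrow{\ \sim\ }\soc M .
\end{equation}

By \eqref{homext}, the space $\Hom(T,D/A)$ consists of the rows $ra_T^{-1}$,
with $r$ over $A$, modulo the rows over $A$. So it is isomorphic to $T'$, and
\eqref{soc} for $M=D/A$ is the map $\mu_1$.

Assume the assertion for $m$. Put $M=D/F_{m-1}$ and
$N=\soc M=F_m/F_{m-1}$. We have $\Hom(T,N)=\Hom(T,M)$. We also have
$\Ext^1(T,M)=0$ by \eqref{homext}, because $a_T$ is invertible over $D$.
Hence the connecting map is an isomorphism
$$
\Hom(T,D/F_m)\xrightarrow{\ \sim\ }\Ext^1(T,N)=
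\bigoplus_{S_1,\dots,S_m}S_1'\otimes V_{S_1,S_2}\otimes\dots\otimes V_{S_m,T}.
$$
The connecting map lifts a row to $M$ and multiplies it by $a_T$. So it
sends the row
$$
r\,a_1^{-1}u_1\cdots a_m^{-1}u_m\,a_T^{-1}
$$
to $r\otimes u_1\otimes\dots\otimes u_m$. With this identification,
\eqref{soc} for $D/F_m$ is exactly $\mu_{m+1}$. This completes the induction.

For $y\in D$ the module $(yA+A)/A$ is isomorphic to $A/I$, where $I\ne0$ by
the Ore condition. It has finite length by~1). Hence it lies in a finite term
of the socle series of $D/A$, that is, $y\in F_m$ for some $m$.
\end{proof}

\subsection{}
We write $H_*(A,M)$ for Hochschild homology with coefficients in a bimodule
$M$. The differential in low degrees is
$$
b(f\otimes g)=fg-gf,\qquad
b(f\otimes g\otimes h)=fg\otimes h-f\otimes gh+hf\otimes g .
$$
Let $e_i$ be the standard basis rows.

\begin{lemma}
Let $S\in\cS$, $a=a_S$, and let $R$ be a right $A$-module. Then
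$H_i(A,S'\otimes R)=0$ for $i\ge2$, and there are isomorphisms
\begin{align*}
H_0(A,S'\otimes R)&\cong\Ext^1(S,R),& r\otimes\rho&\mapsto\rho r,\\
\Hom(S,R)&\cong H_1(A,S'\otimes R),&
(\rho_j)&\mapsto\sum_{i,j}(e_i\otimes\rho_j)\otimes a_{ji}.
\end{align*}
\end{lemma}

\begin{proof}
Use the exact sequence of bimodules
$$
0\to A^{1\times n_S}\otimes R\xrightarrow{\ (\cdot a)\otimes1\ }
A^{1\times n_S}\otimes R\to S'\otimes R\to0 .
$$
We have $H_i(A,A\otimes R)=\operatorname{Tor}_i^A(R,A)$. So the homology of
each of the first two terms is $R^{1\times n_S}$, in degree $0$, through
$r\otimes\rho\mapsto\rho r$. The induced map between them is right
multiplication by $a$. Now \eqref{homext} gives everything except the formula
for the $1$-cycles.

Suppose that $(\rho_j)a=0$, and lift the stated chain to the middle term. Its
boundary is
$$
\sum_{i,j}e_i\otimes\rho_ja_{ji}-\sum_{i,j}a_{ji}e_i\otimes\rho_j
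=-\sum_j(e_ja)\otimes\rho_j .
$$
So the chain is a cycle of $S'\otimes R$, and the connecting map takes it to
$-(\rho_j)$.
\end{proof}

\subsection{}
Write $f\,dg$ for the class of $f\otimes g$ in $(D\otimes D)/b(D^{\otimes3})$.
Then $d\colon HH_0(D)\to HH_1(D)$ is the Connes operator $B$. For matrices
$P$, $Q$ put $\tr(P\otimes Q)=\sum P_{ij}\otimes Q_{ji}$, and let
$\tr(P\,dQ)$ be its class.

Choose linear sections $V_{S,T}\to\Mat_{n_S\times n_T}(A)$. For
$w=u_1\otimes\dots\otimes u_m\in W_m$ define
\begin{align*}
t(w)&=\tr\bigl(a_1^{-1}u_1\cdots a_m^{-1}u_m\bigr)\in F_m,\\
z(w)&=\tr\bigl(a_1^{-1}u_1\cdots a_m^{-1}u_m\,a_1^{-1}\otimes a_1\bigr)
\in F_{m+1}\otimes A .
\end{align*}
Since $t(w)\equiv t(\tau w)$ modulo $[D,D]$, we obtain a map
$t\colon\cN\to HH_0(D)$. For $m=0$ put $z([S])=\tr(a_S^{-1}\otimes a_S)$.
This is a cycle, and we denote its class by $\dlog a_S$.

\begin{theorem}
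The inclusion $A\subset D$, together with the maps $t$,
$[S]\mapsto\dlog a_S$ and $d\circ t$, induces isomorphisms
\begin{align*}
HH_0(D)&\cong HH_0(A)\oplus\cN,\\
HH_1(D)&\cong HH_1(A)\oplus W_0\oplus\cN,\\
HH_i(D)&\cong HH_i(A)\qquad(i\ge2).
\end{align*}
\end{theorem}

\begin{proof}
The ring $D$ is flat over $A$ on both sides, and $D\otimes_AD=D$. So the
functor $D\otimes_A-\otimes_AD$ turns a free bimodule resolution of $A$ into
one of $D$. It follows that the natural map $H_*(A,D)\to HH_*(D)$ is an
isomorphism.

We compute $H_*(A,D)$ by the spectral sequence of the filtration $F$. It
converges, as the filtration is bounded below and exhaustive. In filtration
$0$ the first page is $HH_*(A)$. For $m\ge1$, the Key Lemma and Lemma~1.3 give
$$
H_0(A,F_m/F_{m-1})=W_m,\qquad H_1(A,F_m/F_{m-1})=W_{m-1},
$$
and the higher groups vanish. For the second equality we used that
$\Hom(S_1,S_m)$ is $\C$ if $S_1=S_m$ and is $0$ otherwise. By the formulas
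of Lemma~1.3, an element $w\in W_m$ is represented by $t(w)$ in degree $0$
and by $z(w)$ in degree $1$.

For $m\ge1$ we have
$$
bz(w)=\tr\bigl(a_1^{-1}u_1\cdots a_m^{-1}u_m\bigr)
-\tr\bigl(u_1a_2^{-1}\cdots u_ma_1^{-1}\bigr).
$$
The entries of $u_1$ lie in $A$, so this is congruent to $t(w)-t(\tau w)$
modulo $[A,F_m]$. Thus the first differential is $1-\tau\colon W_m\to W_m$
for $m\ge1$, and it vanishes on $W_0$. In positive filtration, the second page
therefore consists of the spaces $\cN_m$ in degree $0$, and of $W_0$ and the
invariants $W_m^\tau$ in degree $1$.

We check that all these classes of degree $1$ come from cycles. For $W_0$
this is already known. The formula for $b$ gives
\begin{gather*}
\tr\bigl(P\,d(QR)\bigr)=\tr(PQ\,dR)+\tr(RP\,dQ),\\
\tr\bigl(P\,d(a^{-1})\bigr)=-\tr(a^{-1}Pa^{-1}\,da).
\end{gather*}
Apply these rules to $d\,t(w)$. The factors $a_i^{-1}$ contribute the terms
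$-z(\tau^{i-1}w)$, and the factors $u_i$ contribute terms with $m$
denominators. So $d\,t(w)$ is represented by a chain of the form
\begin{equation}\label{dt}
-z\bigl(w+\tau w+\dots+\tau^{m-1}w\bigr)+(\text{an element of }F_m\otimes A).
\end{equation}
This chain lies in $D\otimes A$. It is a cycle, because it differs from
$1\otimes t(w)$ by a boundary in the Hochschild complex of $D$. In
characteristic zero the map $1+\tau+\dots+\tau^{m-1}$ is an isomorphism
$\cN_m\to W_m^\tau$.

Hence all further differentials vanish, including those with values in
$HH_*(A)$. The maps in the statement induce isomorphisms on the associated
graded spaces, so they are isomorphisms.
\end{proof}

\section{Logarithms}

\subsection{}
From now on $A=A_1$ and $D=D_1$.

\begin{theorem}
The Hochschild homology of the Weyl skew field is
$$
HH_0(D)=\cN,\quad HH_1(D)=W_0\oplus\cN,\quad HH_2(D)=\C,
$$
and $HH_i(D)=0$ for $i\ge3$. The operator $B$ is injective on $HH_0(D)$ and
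zero on $HH_1(D)$. The cyclic homology is
$$
HC_0(D)=\cN,\qquad HC_{2j-1}(D)=W_0,\qquad HC_{2j}(D)=\C\qquad(j\ge1).
$$
\end{theorem}

In particular, a trace on $D$ is the same thing as an arbitrary linear
functional on $\cN$.

\begin{example}
For $\alpha,\beta\in\C$ consider the pairwise nonisomorphic simple modules
$$
X_\alpha=A/(x-\alpha)A,\qquad Y_\beta=A/(p-\beta)A .
$$
We always take $x-\alpha$ and $p-\beta$ as their matrices. By the
Poincar\'e--Birkhoff--Witt theorem, $V_{X_\alpha,Y_\beta}$ and
$V_{Y_\beta,X_\alpha}$ are lines, each spanned by~$1$. So the elements
$(x-\alpha)^{-1}(p-\beta)^{-1}$ are linearly independent modulo $[D,D]$. For
\emph{every} function $\varphi\colon\C^2\to\C$ there is a trace on $D$ taking
the values $\varphi(\alpha,\beta)$ on them.
\end{example}

\begin{remark}
For $N\ge5$ and any $\C$-algebra $R$, the kernel of the universal central
extension of the Lie algebra $\mathfrak{sl}_N(R)$ is $HC_1(R)$ \cite{KL}. Thus
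$\mathfrak{sl}_N(D)$ has exactly one central charge for each simple module
over the Weyl algebra.
\end{remark}

\subsection{}
By the Leibniz rule, every class $\xi\in HH_1(D)$ can be written as
$$
\xi=f\,dx+g\,dp,\qquad [f,x]+[g,p]=0 .
$$
The second equation says that the values
\begin{equation}\label{delta}
\delta_\xi(p)=f,\qquad\delta_\xi(x)=-g
\end{equation}
respect the relation $[p,x]=1$. They define a derivation $A\to D$, which
extends uniquely to a derivation $\delta_\xi$ of $D$.

\begin{defin}
The \emph{logarithm} of a simple module $S$ is $\delta_\xi$ for
$\xi=\dlog a_S$. The \emph{Hamiltonian derivation} of $h\in D/[D,D]$ is
$\delta_{dh}$.
\end{defin}

Despite the name, $\delta_{dh}$ is not the commutator with $h$. By the next
theorem it is outer whenever $h\ne0$ in $D/[D,D]$.

\begin{theorem}
\leavevmode\par
\emph{(i)} The map $\xi\mapsto\delta_\xi$ is a well-defined isomorphism
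$HH_1(D)\to\Out(D)$. So, modulo inner derivations, every derivation of $D$ is
in a unique way the sum of a finite linear combination of logarithms and a
Hamiltonian derivation.

\emph{(ii)} For $\xi=f\,dx+g\,dp$ and $\xi'=f'\,dx+g'\,dp$, the bracket in
$\Out(D)$ is
$$
[\delta_\xi,\delta_{\xi'}]=\delta_{dh},\qquad h=g'f-f'g .
$$

\emph{(iii)} We have $HH^2(D)\cong\cN$ and $HH^3(D)=0$. So the first-order
deformations of $D$ are classified by $\cN$, and each of them extends to a
formal deformation.
\end{theorem}

\begin{example}
Denote the logarithms of $X_\alpha$ and $Y_\beta$ by $\lambda_\alpha$ and
$\lambda'_\beta$. Then
$$
\lambda_\alpha(x)=0,\quad\lambda_\alpha(p)=(x-\alpha)^{-1};\qquad
\lambda'_\beta(p)=0,\quad\lambda'_\beta(x)=-(p-\beta)^{-1}.
$$
Up to sign, $\lambda_0$ and $\lambda_0'$ are the commutators with $\log x$
and $\log p$. A direct calculation gives
$$
[\lambda_0,\lambda_0'](p)=-x^{-1}p^{-1}x^{-1},\qquad
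[\lambda_0,\lambda_0'](x)=p^{-1}x^{-1}p^{-1}.
$$
This is $\delta_{dh}$ for $h=p^{-1}x^{-1}$, in agreement with (ii). By
Example~2.1 it is not an inner derivation of $D$.
\end{example}

\subsection{}
These two families of logarithms already show that no outer derivation is
central.

\begin{theorem}
Let $\delta\in\Out(D)$ be nonzero. Then at least one of the families
$$
\bigl([\lambda_\alpha,\delta]\bigr)_{\alpha\in\C},\qquad
\bigl([\lambda'_\beta,\delta]\bigr)_{\beta\in\C}
$$
becomes linearly independent in $\Out(D)$ after finitely many members are
removed. In particular, $\Out(D)$ has zero centre, and each of its nonzero
ideals has the dimension of the continuum.
\end{theorem}

\subsection{}
Let $D_n$ be the skew field of fractions of the Weyl algebra with generators
$x_1,p_1,\dots,x_n,p_n$. We identify $D$ with the subfield generated by $x_1$
and $p_1$.

\begin{corollary}
For every $n\ge1$ there are embeddings $HH_0(D)\subset HH_0(D_n)$ and
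$\Out(D)\subset\Out(D_n)$, the second one of Lie algebras. Hence $\Out(D_n)$
is not isomorphic to the Lie algebra of outer derivations of the Poisson
field $\C(x_1,p_1,\dots,x_n,p_n)$.
\end{corollary}

\section{Proofs}

\subsection{}
\begin{proof}[Proof of Theorem \emph{2.1}]
The Hochschild homology is given by Theorem~1.4 and \eqref{hhA}. The same
theorem shows that $B=d$ is injective on $HH_0(D)$, with cokernel $W_0$.

The space $HH_1(D)$ is spanned by the image of $B$ and the classes
$\dlog a_S$. The image of $B$ is killed by $B$. The class $\dlog a_S$ is the
image of $s^{-1}ds$ under the homomorphism $\C[s,s^{-1}]\to\Mat_{n_S}(D)$,
$s\mapsto a_S$, followed by the generalized trace map. Both maps commute with
$B$, and $HH_2(\C[s,s^{-1}])=0$. So $B$ vanishes on $HH_1(D)$.

Consider the spectral sequence of the $(b,B)$-bicomplex \cite[\S2.1]{L}. In
total degree $n$ its first page is $\bigoplus_{j\ge0}HH_{n-2j}(D)$, with
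differential $B$. In Hochschild degrees $0,1,2$ the second page is
$$
\cN,\ W_0,\ \C\quad\text{for $j=0$};\qquad 0,\ W_0,\ \C\quad\text{for $j\ge1$}.
$$
The later differentials raise the Hochschild degree by at least $3$, so they
vanish. One nonzero term remains in each total degree, and it is the stated
one.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \emph{2.2}]
The Weyl algebra has a Koszul bimodule resolution of length two (see
\cite{Sr}, \cite{VdB}). Localize it as in the proof of Theorem~1.4. It shows
that $HH_*(D)$ is the homology of the complex
\begin{equation}\label{kos}
\begin{gathered}
D\longrightarrow D\oplus D\longrightarrow D,\\
c\mapsto([c,p],-[c,x]),\qquad(f,g)\mapsto[f,x]+[g,p],
\end{gathered}
\end{equation}
placed in degrees $2,1,0$. A pair $(f,g)$ corresponds to $f\,dx+g\,dp$. The
same complex, placed in degrees $0,1,2$, computes $HH^*(D)$. This proves
(iii), since the obstructions to extending a deformation lie in $HH^3(D)$.

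Under \eqref{delta}, the cycles in the middle of \eqref{kos} correspond
bijectively to the derivations of $D$. The boundary of $c$ corresponds to the
inner derivation $[c,\,\cdot\,]$. Together with Theorem~1.4 this proves (i).

For (ii), recall that a derivation $\delta$ acts on $HH_*(D)$ by its Lie
derivative $L_\delta$ and by the contraction
$$
\iota_\delta(y_0\otimes y_1\otimes\dots\otimes y_k)=
y_0\delta(y_1)\otimes y_2\otimes\dots\otimes y_k .
$$
On homology these operators satisfy Rinehart's Cartan formulas
(see \cite[\S4.1]{L}):
$$
L_\delta=B\iota_\delta+\iota_\delta B,\qquad
\iota_{[\delta,\delta']}=L_\delta\iota_{\delta'}-\iota_{\delta'}L_\delta .
$$
The normalized chain $\nu=1\otimes p\otimes x-1\otimes x\otimes p$ is a cycle,
and
$$
\iota_\delta\nu=\delta(p)\,dx-\delta(x)\,dp .
$$
So $\delta\mapsto\iota_\delta\nu$ is inverse to the isomorphism of (i). The
operator $B$ vanishes on $HH_1(D)$ and on $HH_2(D)$, whence $L_\delta\nu=0$.
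Consequently, for every derivation $\delta$,
\begin{equation}\label{br}
\iota_{[\delta,\delta_{\xi'}]}\nu=L_\delta\xi'=d(\iota_\delta\xi').
\end{equation}
For $\delta=\delta_\xi$ we have
$\iota_\delta\xi'=f'\delta(x)+g'\delta(p)=g'f-f'g$.
\end{proof}

\subsection{}
To prove Theorem~2.3 we compute the leading term of \eqref{br} for
$\delta=\lambda_\alpha$. This derivation maps $A$ into the span of
$A(x-\alpha)^{-1}A$, which lies in $F_1$. So for $S\in\cS$ we can write
$$
\lambda_\alpha(a_S)=\sum_k c_k\,(x-\alpha)^{-1}r_k
$$
with columns $c_k$ and rows $r_k$ over $A$. Fix such an expression and put
$$
\pi_{S,\alpha}=\sum_k c_k\otimes r_k\in V_{S,X_\alpha}\otimes V_{X_\alpha,S}.
$$

\begin{lemma}
If $S$ is not one of the modules $X_\gamma$, then $\pi_{S,\alpha}\ne0$ for all
but finitely many $\alpha$.
\end{lemma}

\begin{proof}
Embed $D$ in the skew field of symbols $\C(x)((p^{-1}))$. The functional
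$$
\Tr_\alpha\Bigl(\sum_j f_j(x)p^j\Bigr)=\Res_{x=\alpha}f_{-1}(x)\,dx
$$
is a trace \cite{Ad}. For $g\in GL_{n_S}(D)$ put
$$
\chi(g)=\Tr_\alpha\tr\bigl(g^{-1}\lambda_\alpha(g)\bigr).
$$
We evaluate $\chi(a)$, where $a=a_S$, in two ways.

By the Leibniz rule and the trace property, $\chi(gh)=\chi(g)+\chi(h)$. The
function $\chi$ vanishes on elementary matrices and on permutation matrices.
The ring $\C(x)[p]$ is Euclidean, so row operations over it bring $a$ to a
triangular form. Let $b_i$ be the diagonal entries of this form, and let
$\ell_i\ge0$ be their orders in $p$. Comparing leading terms, we get
$$
b_i^{-1}\lambda_\alpha(b_i)=\ell_i\,(x-\alpha)^{-1}p^{-1}
+(\text{terms of lower order}).
$$
Therefore $\chi(a)=\sum\ell_i$.

This number is not zero. Otherwise $a$ would be invertible over $\C(x)[p]$,
and $S$ would be a torsion $\C[x]$-module. Then some nonzero element of $S$
would be killed by some $x-\gamma$, and we would have $S\cong X_\gamma$.

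Now suppose that $\pi_{S,\alpha}=0$. Then $\sum c_k\otimes r_k$ is a sum of
tensors of the four types
$$
ac\otimes r,\qquad c(x-\alpha)\otimes r,\qquad
c\otimes(x-\alpha)r,\qquad c\otimes ra .
$$
Each of them cancels one of the two denominators in
$\tr\bigl(a^{-1}\lambda_\alpha(a)\bigr)$. Hence, modulo $[D,D]$,
$$
\tr\bigl(a^{-1}\lambda_\alpha(a)\bigr)\equiv\tr(a^{-1}u)+(x-\alpha)^{-1}v
$$
for a matrix $u$ over $A$ and an element $v\in A$.

The second summand contains no negative powers of $p$, so $\Tr_\alpha$ kills
it. To treat the first, write the entries of $a^{-1}$ as fractions of elements
of $A$. Let $\Delta\in\C[x]$ be the product of the leading coefficients of
their denominators; it does not depend on $\alpha$. All coefficients of the
symbol $\tr(a^{-1}u)$ lie in $\C[x,\Delta^{-1}]$. If $\Delta(\alpha)\ne0$, we
obtain $\chi(a)=0$, a contradiction. So $\pi_{S,\alpha}$ can vanish only at
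the roots of~$\Delta$.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \emph{2.3}]
Write $\delta=\delta_\xi$ with $\xi\ne0$. By Theorem~1.4 and \eqref{dt}, there
are $m\ge0$ and a nonzero $v\in W_m$ such that $\xi$ is represented by
$$
z(v)+(\text{an element of }F_m\otimes A).
$$
Decompose $v=\sum_Sv_S$ according to the initial vertex $S_1=S$, and choose
$T$ with $v_T\ne0$. The module $T$ cannot belong to both of the families
$(X_\gamma)$ and $(Y_\beta)$. The automorphism $x\mapsto p$, $p\mapsto-x$
exchanges these families, so we may assume that $T$ is not one of the
$X_\gamma$.

Remove the finitely many $\alpha$ for which $\pi_{T,\alpha}=0$. Also remove
the finitely many $\alpha$ for which $X_\alpha$ occurs as a vertex in $v$.

By \eqref{br}, the bracket $[\lambda_\alpha,\delta]$ is the Hamiltonian
derivation of $h_\alpha=\iota_{\lambda_\alpha}\xi$. Since $d$ is injective on
$HH_0(D)$, it is enough to prove that the remaining $h_\alpha$ are linearly
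independent in $HH_0(D)$.

Contraction with $\lambda_\alpha$ maps $F_m\otimes A$ into
$F_mF_1\subset F_{m+1}$. It maps $z(u_1\otimes\dots\otimes u_m)$ to
$$
\sum_k\tr\bigl(a_1^{-1}u_1\cdots a_m^{-1}u_m\,
a_1^{-1}c_k\,(x-\alpha)^{-1}r_k\bigr),
$$
where $c_k$, $r_k$ are the columns and rows chosen for $S_1$. Thus $h_\alpha$
has filtration at most $m+2$. By the proof of Theorem~1.4, the corresponding
graded piece of $HH_0(D)$ is $\cN_{m+2}$, and the image of $h_\alpha$ in it is
the class of
\begin{equation}\label{lead}
\sum_Sv_S\otimes\pi_{S,\alpha}\in W_{m+2}.
\end{equation}

Let $U_\alpha\subset W_{m+2}$ be the sum of those summands in which the last
vertex is $X_\alpha$ and all the other vertices occur in $v$. The element
\eqref{lead} lies in $U_\alpha$. It is not zero, because its component with
initial vertex $T$ is $v_T\otimes\pi_{T,\alpha}$.

A path in $U_\alpha$ has exactly one vertex which does not occur in $v$, and
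this vertex stands in the last place. So the subspaces $\tau^iU_\alpha$, for
$0\le i<m+2$ and all remaining $\alpha$, form a direct sum. It follows that
$\bigoplus_\alpha U_\alpha$ embeds in $\cN_{m+2}$. This proves the linear
independence.

The statements on the centre and on ideals follow at once; note that
$\Out(D)$ has the cardinality of the continuum.
\end{proof}

\subsection{}
\begin{proof}[Proof of Corollary \emph{2.4}]
For a skew field $R$ over $\C$, let $\Psi(R)=R((x^{-1}))((p^{-1}))$ be the skew
field of symbols, where $x$ and $p$ commute with $R$. Iterating this
construction in the variables $x_i,p_i$, $i\ge2$, we embed $D_n$ in
$\Psi^{n-1}(D)$.

A trace on $R$, applied to the coefficient of $x^{-1}p^{-1}$, is a trace on
$\Psi(R)$; this is Adler's trace with coefficients in $R$. So every trace
$\varphi$ on $D$ gives a trace $\varphi_n$ on $D_n$ with
$$
\varphi_n(yc)=\varphi(y)\quad(y\in D),\qquad
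c=x_2^{-1}p_2^{-1}\cdots x_n^{-1}p_n^{-1}.
$$
The element $c$ commutes with $D$. Therefore $y\mapsto yc$ induces a map
$HH_0(D)\to HH_0(D_n)$, and the formula shows that this map is injective.

Extend each derivation of $D$ to $D_n$ by letting it kill $x_i$ and $p_i$ for
$i\ge2$. This is a homomorphism of Lie algebras which takes inner derivations
to inner ones. Suppose that an extended derivation equals $[y,\,\cdot\,]$ with
$y\in D_n$. Then $y$ commutes with $x_i$ and $p_i$ for $i\ge2$. Up to sign,
these commutators are the partial derivatives of the symbol of $y$. So
$y\in D$, and $\Out(D)\to\Out(D_n)$ is injective.

By Theorem~2.3, $\Out(D_n)$ is not abelian. On the other hand, the bracket of
two rational symplectic vector fields is the Hamiltonian field of a rational
function, namely of their symplectic product, up to sign. So the outer
derivations of the Poisson field form an abelian Lie algebra.
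\end{proof}

The proof of Corollary~2.4 uses only residue traces in all variables but the
first pair. I expect that this restriction is unnecessary, but have no proof.

\begin{conjecture}
For every $n$, the product map $HH_*(D_1)^{\otimes n}\to HH_*(D_n)$ is
injective.
\end{conjecture}

\end{document}
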